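\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\g}{\mathfrak g}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Lie and generalized symmetries of Burgers--Korteweg--de Vries equations with arbitrary nonlinearities\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{145mm}{\small
Local symmetries of all orders are classified for the equations
$u_t+f(t,x,u)u_x=\sum_{j=2}^rA^j(t,x)u_j+g(t,x,u)$ with $f_uA^r\ne0$, for every $r\geqslant2$.
This extends the theorem of Opanasenko, Bihlo and Popovych on general Burgers--Korteweg--de Vries equations
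both to arbitrary nonlinearities and from Lie to generalized symmetries.
There are twelve cases of Lie symmetry extension for $r\geqslant3$ and seventeen for $r=2$.
Up to equivalence, further symmetries exist only for the KdV equation, the modified KdV equations
and the forced Burgers equations associated with Gelfand--Dickey flows.
We also prove that a nonlinear equation of order~$r$ whose nonlinear terms have order at most $2\lfloor r/2\rfloor-2$
admits only Lie symmetries, and that this bound is sharp for every~$r$.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Many models of wave propagation and diffusion combine nonlinear convection with linear terms of higher order.
Opanasenko, Bihlo and Popovych~\cite{OBP} solved the group classification problem for the general Burgers--Korteweg--de Vries (KdV) equations
\begin{equation}\label{old}
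u_t+C(t,x)uu_x=\sum_{k=0}^rA^k(t,x)u_k+B(t,x),\qquad CA^r\ne0,
\end{equation}
where $r\geqslant2$ and $u_k=\p^ku/\p x^k$.
Their theorem concerns one nonlinearity and says nothing about symmetries of higher order.
We remove both restrictions by classifying all generalized symmetries in the class
\begin{equation}\label{new}
u_t+f(t,x,u)u_x=\sum_{j=2}^rA^j(t,x)u_j+g(t,x,u),\qquad f_uA^r\ne0.
\end{equation}
Besides~\eqref{old}, it contains the variable-coefficient modified KdV, Gardner, generalized Kawahara and Burgers--Fisher equations.

Lie symmetries of wider classes of a fixed low order were studied in~\cite{ZL}, \cite{GLZ} and~\cite{HLQZ} for $r=2$, $3$ and~$4$, respectively.
For these orders our list of Lie symmetry extensions overlaps with theirs.
For arbitrary order, Magadeev~\cite{Mag} listed the possible contact symmetry algebras,
linear equations were classified in~\cite{BP}, and the equations $u_t+uu_x=F(u_r)$ were revisited in~\cite{BL}.
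Other later work treats the equations~\eqref{old} with space-dependent coefficients~\cite{Opa}
and generalized Kawahara equations with time-dependent coefficients~\cite{Van}.

Generalized symmetries have mostly been studied under additional assumptions.
Sanders and Wang~\cite{SW} classified homogeneous polynomial equations of positive weight with constant coefficients
that have a higher symmetry independent of~$(t,x)$; see also~\cite{Chen,MNW}.
Va\v s\'\i\v cek~\cite{Vas} showed that a generalized Kawahara equation with constant coefficients is not integrable.
Integrable equations of orders two and three were classified by the method of formal symmetries~\cite{MSS,Svi}.
G\"urses and Karasu~\cite{GK} reduced variable-coefficient third-order equations to autonomous ones, assuming a recursion operator of a prescribed form.
The symmetry algebra of the unforced Burgers equation is described in~\cite{PBP}.
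The exceptional equations found below are thus known.
What we prove is that no other equation~\eqref{new}, of any order, has even one non-Lie symmetry,
whatever its dependence on~$(t,x)$.

For $r\geqslant4$ this follows from a sharp result on the much wider class
\begin{equation}\label{wide}
u_t=K:=\sum_{j=0}^rA^j(t,x)u_j+H(t,x,u_0,\dots,u_s),\qquad A^r\ne0,\quad s<r,
\end{equation}
which needs neither polynomiality nor homogeneity.

Sections~\ref{s:eq}--\ref{s:gc} contain the group classification of the class~\eqref{new}, carried out by the algebraic method of~\cite{BP,OBP}.
In Section~\ref{s:gen} the existence of a non-Lie symmetry is reduced to a problem with constant coefficients,
which is analyzed in Section~\ref{s:nogo}.
Section~\ref{s:main} treats the orders two and three and completes the classification.

All objects are real and smooth, and the study is local.
When distinguishing cases, we pass to a subdomain where the relevant function vanishes either identically or nowhere.
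Reductions to canonical forms therefore hold near generic points.

\section{Equivalence groupoid and determining equations}\label{s:eq}

\begin{proposition}
The class~\eqref{new} is normalized in the usual sense.
The $(t,x,u)$-components of transformations from its equivalence group~$G^\sim$ are
\begin{equation}\label{eqv}
\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde u=U^1(t,x)u+U^0(t,x),\qquad T_tX_xU^1\ne0.
\end{equation}
\end{proposition}

\begin{proof}
By \cite[Section~3]{OBP}, every point transformation between $r$th order equations $u_t=K$ with
$K_{u_ru_k}=0$, $1\leqslant k\leqslant r$, and $K_{u_{r-1}u_l}=0$, $1\leqslant l<r$, has the form~\eqref{eqv}.
The equations~\eqref{new} satisfy these conditions, and each transformation~\eqref{eqv} preserves their form.
\end{proof}

We have $T_t\tilde A^r=X_x^{\,r}A^r$, and $T_t\tilde f-X_xf$ does not depend on~$u$.
Hence the \emph{type} of~$f$, meaning its dependence on~$u$ up to affine changes of the argument and the value, is invariant.
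We can gauge $A^r=1$ by choosing $T$ and~$X$. For $r\geqslant3$ we can also gauge $A^{r-1}=0$ by choosing~$U^1$.

The maximal Lie invariance algebra~$\g$ of an equation~\eqref{new} consists of vector fields
\[
Q=\tau(t)\p_t+\xi(t,x)\p_x+\eta\p_u,\qquad \eta=\phi(t,x)u+\zeta(t,x).
\]
Put $L=\sum_{j=2}^rA^j\p_x^j$ and $N=\sum_{j=0}^rN^j\p_x^j:=(\tau L)_t+[\xi\p_x-\phi,L]$.
Splitting the invariance criterion with respect to $u_1,\dots,u_r$ gives
\begin{subequations}\label{det}
\begin{gather}
N^j=0,\quad j=2,\dots,r,\label{d1}\\
Qf+(\tau_t-\xi_x)f=\xi_t+N^1,\label{d2}\\
Qg+(\tau_t-\phi)g=\eta_t+f\eta_x-L\zeta-N^0u.\label{d3}
\end{gather}
\end{subequations}
If $\xi_{xx}=\phi_x=0$, then $N^0=N^1=0$ and $N^j=\tau A^j_t+\xi A^j_x+(\tau_t-j\xi_x)A^j$ for $j\geqslant2$.
For $j=r$ this formula always holds. Thus in the gauge $A^r=1$ we have
\[
\xi=\tfrac1r\tau_tx+\chi(t).
\]
In this gauge $N^1=2\phi_x$ and $N^0=\phi_{xx}$ if $r=2$.
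If $r\geqslant3$ and also $A^{r-1}=0$, then $N^{r-1}=r\phi_x$, and so $\phi_x=0$.

\section{Properties of appropriate subalgebras}

Let $\bar\g$ be the projection of~$\g$ to the $(t,x)$-plane.
Let $\mathfrak n$ and~$\mathfrak v$ be the ideals of~$\g$ defined by $\tau=0$ and by $\tau=\xi=0$, respectively.
The numbers
\[
k_0=\dim\mathfrak v,\qquad k_1=\dim\mathfrak n/\mathfrak v,\qquad k_2=\dim\g/\mathfrak n
\]
are $G^\sim$-invariant. In this section we start from the gauge $A^r=1$.

\begin{lemma}\label{l:rect}
If a subalgebra of~$\g$ has a basis whose projections are linearly independent at each point,
then a transformation $\tilde u=U^1u+U^0$ annihilates the $u$-components of its elements.
\end{lemma}

\begin{proof}
The corresponding local group acts freely on the $(t,x)$-plane and maps $u$-lines to $u$-lines affinely.
Take for~$\tilde u$ the invariant that equals~$u$ over a local cross-section of the orbits.
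\end{proof}

\begin{lemma}\label{l:fin}
We have $\dim\bar\g\leqslant5$. If $r\geqslant3$, then $k_0=0$.
\end{lemma}

\begin{proof}
Write $\approx$ for equality modulo linear combinations of $\tau$, $\tau_t$ and~$\chi$ whose coefficients are functions of $(t,x,u)$ determined by the equation.
This relation can be differentiated in~$x$ and~$u$.
We claim that either $\xi_t\approx0$ or $\eta\approx c\,\xi_t$ with a fixed function $c\ne0$.

For $r\geqslant3$ we gauge $A^{r-1}=0$. Then $N^1=0$, and~\eqref{d2} gives both $\eta\approx\xi_t/f_u$ and $k_0=0$.

For $r=2$ we have $\eta\approx(\xi_t+2\phi_x)/f_u$.
If $(1/f_u)_{uu}\ne0$, two differentiations in~$u$ give $\xi_t+2\phi_x\approx0$, whence $\eta\approx0$ and $\xi_t\approx0$.
If $f_{uu}=0$, then $\phi\approx0$ and $\eta\approx\xi_t/f_u$.
Otherwise $f=\kappa(t,x)\ln u+f^0(t,x)$ after an affine change of~$u$, and~\eqref{d2} gives $\zeta=0$ and $\kappa\phi\approx\xi_t+2\phi_x$.
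Dividing~\eqref{d3} by~$u$ and applying $u\p_u$, we get $\kappa\phi_x\approx\phi\,(u\p_u)^2(g/u)$.
Hence $\xi_t\approx c'\phi$ for a fixed function~$c'$, which proves the claim.

If $\eta\approx c\,\xi_t$, then~\eqref{d3} expresses $\xi_{tt}=\frac1r\tau_{ttt}x+\chi_{tt}$ linearly via $\tau,\tau_t,\tau_{tt},\chi,\chi_t$.
If $\xi_t\approx0$, differentiation in~$t$ does the same.
Evaluation at two values of~$x$ gives a normal linear system of ordinary differential equations of total order five for $(\tau,\chi)$.
\end{proof}

\begin{lemma}\label{l:base}
Let $k_0=0$. Then $k_1\leqslant2$ and $k_2\leqslant3$.
Up to transformations preserving $A^r=1$, the following holds.
If $k_2\geqslant1$, then $\p_t\in\bar\g$.
If $k_2\geqslant2$, then $\bar\g$ also contains $rt\p_t+x\p_x$ and $t^i\p_x$, $0\leqslant i<k_1$.
If $k_2=3$, then either $k_1=0$ and $rt^2\p_t+2tx\p_x\in\bar\g$, or $k_1=r=2$.
\end{lemma}

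\begin{proof}
The projection $\g\to\bar\g$ is an isomorphism, so $\mathfrak n$ is abelian.
If $k_1>0$, then $\tilde x=x/\chi$ and Lemma~\ref{l:rect} reduce one element of~$\mathfrak n$ to~$\p_x$.
All elements of~$\mathfrak n$ then have the form $\chi(t)\p_x+\eta(t,u)\p_u$ with
\begin{equation}\label{n2}
\eta f_u=\chi_t,\qquad \eta_t=\eta g_u-\eta_ug.
\end{equation}
Elimination of~$\eta$ gives a linear second-order equation for~$\chi$. Hence $k_1\leqslant2$.

We return to the gauge $A^r=1$.
By Lie's theorem on vector fields on the line, $k_2\leqslant3$,
and a transformation $\tilde t=T(t)$, $\tilde x=T_t^{1/r}x$ makes $\tau$ run through the polynomials of degree less than~$k_2$.
If $k_2\geqslant1$, a $t$-dependent shift of~$x$ gives $\p_t\in\bar\g$.

The space $\mathcal V=\{\chi\mid\chi\p_x\in\bar\g\}$ is invariant under the operators $\tau\p_t-\frac1r\tau_t$.
Let $k_2\geqslant2$. Then $\p_t=[\p_t,t\p_t]$ is nilpotent on~$\mathcal V$, so $\mathcal V$ consists of the polynomials of degree less than~$k_1$.
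For the element $rt\p_t+(x+\chi)\p_x$, commutation with~$\p_t$ gives $\chi_t\in\mathcal V$, and we may take $\chi=ct^{k_1}$.
Since $rk_1\ne1$, a shift of~$x$ by a multiple of~$t^{k_1}$ removes~$c$, and it keeps~$\p_t$ in~$\bar\g$.

Let $k_2=3$. If $k_1>0$, the invariance of~$\mathcal V$ under $t^2\p_t-\frac2rt$ requires $k_1-1=2/r$.
If $k_1=0$, the commutators of $rt^2\p_t+(2tx+\chi)\p_x$ with the other two fields give $\chi_t=0$ and $(r+1)\chi=0$.
\end{proof}

\section{Group classification}\label{s:gc}

\begin{theorem}\label{t:lie}
Every equation~\eqref{new} is $G^\sim$-equivalent to an equation from Table~\ref{tab}
whose maximal Lie invariance algebra is exactly the one given in its row.
The row is uniquely determined.
\end{theorem}

\begin{table}[!ht]
\caption{Group classification of the class~\eqref{new}.}\label{tab}
\begin{center}\footnotesize\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|r|l|l|}
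\hline
no.&\hfil Arbitrary elements&\hfil Basis of $\g$\\\hline
0&general&---\\
1&$A^j(x)$, $f(x,u)$, $g(x,u)$&$\p_t$\\
2&$A^j=a_jx^{j-2}$, $f=x^{-1}F(u)$, $g=x^{-2}G(u)$&$\p_t$, $D_2$\\
3&$A^j=a_jx^{j-2}$, $f=x^{-1}u$, $g=x^{-2}(u^2-2a_2u+b)$&$\p_t$, $D_2$, $P+x^2\p_u$\\
4&$A^j(t)$, $f(t,u)$, $g(t,u)$&$\p_x$\\
5&$A^j=a_j$, $f=F(u)+\varepsilon x$, $g=G(u)$&$\p_t$, $e^{\varepsilon t}\p_x$\\
6&$L=\p_x^r$, $f=\delta u^{(r-1)\nu}$, $g=bu^{r\nu+1}$, $\nu\ne0$&$\p_t$, $\p_x$, $D_r-\nu^{-1}u\p_u$\\
7&$L=\p_x^r$, $f=\delta e^{(r-1)u}$, $g=be^{ru}$&$\p_t$, $\p_x$, $D_r-\p_u$\\
8&$A^j(t)$, $f=u$, $g=0$&$\p_x$, $t\p_x+\p_u$\\
9&$A^j(t)$, $f=\beta^{-1}\ln u$, $g=\beta_t\beta^{-1}u\ln u$, $\beta=\beta(t)\ne0$&$\p_x$, $t\p_x+\beta u\p_u$\\
10&$A^j=a_j$, $f=u$, $g=au+bx$&$\p_t$, $\chi^i\p_x+\chi^i_t\p_u$\\
11&$A^j=a_j$, $f=\ln u$, $g=u(a\ln u+bx)$&$\p_t$, $\chi^i\p_x+\chi^i_tu\p_u$\\
12&$L=\p_x^r$, $f=u$, $g=0$&$\p_t$, $\p_x$, $t\p_x+\p_u$, $D_r-(r-1)u\p_u$\\
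&&and, for $r=2$, $P+(x-tu)\p_u$\\\hline
\multicolumn{3}{|c|}{$r=2$, $A^2=1$}\\\hline
13&$f=\kappa x^{-1}\ln u$, $g=x^{-2}u(\kappa\ln^2u-2\ln u+b)$, $\kappa\ne0,4$&$\p_t$, $D_2$, $P+(\kappa-4)^{-1}x^2u\p_u$\\\hline
\multicolumn{3}{|c|}{$r=2$, $A^2=A$, $f=2A\ln u$, $g=Au(\ln^2u-\ln u)+\gamma u$}\\\hline
14&$A(t,x)$, $\gamma(t,x)$&$Z$\\
15&$A$ and $\gamma$ are functions of $\varepsilon x-\varepsilon't$, $(\varepsilon,\varepsilon')\ne(0,0)$&$Z$, $\varepsilon\p_t+\varepsilon'\p_x$\\
16&$A=e^{\nu x}$, $\gamma=be^{\nu x}$, $\nu\ne1$&$Z$, $\p_t$, $\p_x-\nu t\p_t$\\
17&$A=e^x$, $\gamma=bxe^x$&$Z$, $\p_t$, $\p_x-t\p_t+btZ$\\\hline
\end{tabular}
\end{center}
{\footnotesize
Here $D_m=mt\p_t+x\p_x$, $P=t^2\p_t+tx\p_x$ and $Z=e^xu\p_u$.
The parameters $a_j,a,b,\kappa,\nu$ are constants with $a_r\ne0$; $F_u\ne0$, $\delta=\pm1$ and $\varepsilon,\varepsilon'\in\{0,1\}$.
The functions $\chi^1,\chi^2$ are linearly independent solutions of $\chi_{tt}=a\chi_t+b\chi$.
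Powers and logarithms are taken for $u>0$.\par}
\end{table}

\begin{proof}
The listed vector fields satisfy~\eqref{det}.
It thus suffices to reduce each equation to a row with $\dim\g$ basis elements.
For $k_0=0$ we start from Lemma~\ref{l:base} and drop the gauge $A^r=1$ when convenient.
Elements of~$\g$ then obey the same commutation relations as their projections.

\medskip\noindent$\boldsymbol{k_0=k_1=0.}$
For $k_2\leqslant1$, Lemma~\ref{l:rect} gives Cases~0 and~1.
For $k_2\geqslant2$ we take $|x|^{r/2}$ as the new~$x$ and apply Lemma~\ref{l:rect}.
Then $\p_t,D_2\in\g$, and~\eqref{det} integrates to Case~2.

If $k_2=3$, the third field is $P+\eta\p_u$.
The commutation relations give $\eta_t=0$ and $x\eta_x=2\eta$, that is, $\eta=x^2(\mu u+\mu_0)$.
For this field $N=[L,\mu x^2]=2r\mu xA^r\p_x^{r-1}+\cdots$.
If $\mu=0$, then~\eqref{d2} reads $\mu_0F_u=1$. An affine change of~$u$ gives $\mu_0=1$ and $F=u$, and~\eqref{d3} becomes $G_u=2u-2a_2$. This is Case~3.
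If $\mu\ne0$, then~\eqref{d1} forces $r=2$, and so $A^2=1$.
After a shift of~$u$ we have $\mu_0=0$, $uF_u=4+1/\mu$ and $uG_u-G=2u(F-1)$. Scaling~$u$ gives Case~13.

\medskip\noindent$\boldsymbol{k_0=0,\ k_1=1,\ k_2\leqslant1.}$
If $k_2=0$, we reduce $\g$ to $\langle\p_x\rangle$, which is Case~4.
If $k_2=1$, then $\mathcal V$ is $\p_t$-invariant, so $\bar\g=\langle\p_t,e^{\varepsilon t}\p_x\rangle$ after scaling~$t$.
Lemma~\ref{l:rect} and~\eqref{det} give Case~5.

\medskip\noindent$\boldsymbol{k_0=0,\ k_1\geqslant1,\ k_2\geqslant2.}$
By Lemma~\ref{l:rect} we may assume $\p_t,\p_x\in\g$. Then $D_r+\eta(u)\p_u\in\g$, and~\eqref{det} gives
\[
L=\p_x^r,\qquad \eta f_u+(r-1)f=0,\qquad \eta g_u+(r-\eta_u)g=0.
\]
Thus $\eta\ne0$, and an affine change of~$u$ leads to Case~6 or~7.

If $k_1=2$, then $\g$ also contains $t\p_x+\hat\eta(u)\p_u$ with $[\eta\p_u,\hat\eta\p_u]=(r-1)\hat\eta\p_u$.
Hence $\hat\eta$ is constant, $\hat\eta f_u=1$ and $g_u=0$.
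This means $(r-1)\nu=1$ and $b=0$ in Case~6, and we arrive at Case~12.
The algebra listed there is maximal by Lemma~\ref{l:base}.

\medskip\noindent$\boldsymbol{k_0=0,\ k_1=2,\ k_2=0.}$
For a basis $\chi^1,\chi^2$ of~$\mathcal V$, put $\tilde t=\chi^2/\chi^1$ and $\tilde x=x/\chi^1$.
Lemma~\ref{l:rect} gives $\g=\langle\p_x,t\p_x+\eta(t,u)\p_u\rangle$, and $\eta\ne0$ by~\eqref{n2}.
A $t$-dependent affine change of~$u$ gives $\eta=1$ or $\eta=\beta(t)u$.
By~\eqref{n2}, $f$ and $g/\eta$ are then as in Case~8 or~9 up to additive functions of~$t$.
The summand in~$g/\eta$ is removed by a $t$-dependent shift or scaling of~$u$, respectively.
The summand in~$f$ is then removed by a shift of~$x$.

\medskip\noindent$\boldsymbol{k_0=0,\ k_1=2,\ k_2=1.}$
We may assume $\p_t\in\g$, and $\mathcal V$ is the solution space of an equation $\chi_{tt}=a\chi_t+b\chi$.
Let $Q^1,Q^2\in\mathfrak n$ correspond to the solutions with $(\chi,\chi_t)=(1,0)$ and $(0,1)$ at $t=t_0$.
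A change $\tilde u=U^1(x)u+U^0(x)$ gives $Q^1=\p_x$ at $t=t_0$. By commutativity, $Q^2=\eta(u)\p_u$ there.

The pairs $(Q^i)$ and $(\chi^i\p_x+\chi^i_t\eta\p_u)$ satisfy the same linear first-order system in~$t$, given by commutation with~$\p_t$.
They agree at~$t_0$ and hence coincide.
Now~\eqref{det} gives $A^j=a_j$, $f_x=0$, $\eta f_u=1$ and $g=\eta(af+bx+c)$.
Affine changes of $u$ and~$x$ give $f=u$ or $f=\ln u$.
The transformation $\tilde x=x+X(t)$, $f(\tilde u)=f(u)+X_t$ with $X_{tt}=aX_t+bX-c$ removes~$c$.
These are Cases~10 and~11.

\medskip\noindent$\boldsymbol{k_0>0.}$
Here $r=2$. Writing $A$ for~$A^2$, we have $N^1=A(2\phi_x-\xi_{xx})$ and $N^0=A\phi_{xx}$.
A nonzero element of~$\mathfrak v$ satisfies $\eta f_u=2A\phi_x$, so $\phi_x\ne0$.
We reduce it to~$Z$ by shifting~$u$ and taking $\ln|\phi|$ as the new~$x$.
Then $f=2A\ln u+f^0(t,x)$.
The change $\tilde u=e^{\theta(t,x)}u$ adds $2A(\theta_x-\theta)$ to~$f^0$, so we may set $f^0=0$.
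Equation~\eqref{d3} for~$Z$ gives the form of~$g$ in Case~14.

For these $f$ and~$g$, splitting~\eqref{det} with respect to~$u$ shows that $\g$ consists of the fields $\tau\p_t+\xi\p_x+\psi(t)Z$ with
\begin{equation}\label{log}
\xi=\mathrm{const},\qquad (\tau A)_t+\xi A_x=0,\qquad (\tau\gamma)_t+\xi\gamma_x=\psi_te^x.
\end{equation}
Hence $k_0=1$, and the elements with $\xi=0$ span at most one dimension modulo~$Z$. So $\dim\bar\g\leqslant2$.
The form of the equation is preserved by $\tilde t=T(t)$ and by $\tilde u=u\exp(\Psi(t)e^x)$.
The latter adds $\tau\Psi_t+\xi\Psi$ to~$\psi$ and $\Psi_te^x$ to~$\gamma$.
For $\dim\bar\g=0$ and~$1$ we thus get Cases~14 and~15.

For $\dim\bar\g=2$ we reduce an element with $\xi=0$ to~$\p_t$.
Commutation with it shows that the last basis element can be taken as $\p_x-\nu t\p_t+ctZ$.
Then $A=e^{\nu x}$ after scaling~$t$, and $\gamma_x-\nu\gamma=ce^x$.
Subtracting a multiple of~$e^x$ from~$\gamma$ gives Cases~16 and~17.

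\medskip
The rows are distinguished by $(k_0,k_1,k_2)$ and the type of~$f$, except for Cases~16 and~17, whose algebras are not isomorphic.
\end{proof}

\begin{remark}
Special parameter values in a row may give a wider algebra, but every row occurs.
By Theorem~\ref{t:lie} and the type of~$f$, the listed algebra is maximal in Cases 7, 11--13, 16 and~17,
in Case~6 with $(r-1)\nu\ne1$, and in Cases~2 and~5 with $F=\sin u$.
Case~3 (after $\tilde u=u/x$) and Cases~8 and~10 lie in the class~\eqref{old} and correspond to Cases 4, 9 and~10 of~\cite[Table~1]{OBP}.
For $L=\p_x^r$ and $f=\sin u$, the system~\eqref{det} gives $\g\subseteq\langle\p_t,\p_x\rangle$, so $g=tx$, $x$ and~$t$ realize Cases 0, 1 and~4.
For $L=e^{t^2}\p_x^r$ and $\beta=1$ in Case~9, it gives $\tau_{tt}=0$ and $2t\tau=(r-1)\tau_t$, so $\tau=0$.
By~\eqref{log}, $A=1$ with $\gamma=tx$ and $\gamma=x$ realizes Cases~14 and~15.
\end{remark}

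\section{Preliminary analysis of generalized symmetries}\label{s:gen}

Consider an equation~\eqref{wide}.
A differential function is a smooth function of $t$, $x$ and finitely many~$u_i$.
For such a function~$R$ put $R_*=\sum_iR_{u_i}\D_x^i$ and $\p_R=\sum_i(\D_x^iR)\p_{u_i}$.
The total derivatives on the equation are $\D_x$ and $\D_t=\p_t+\p_K$.
As usual~\cite{Olv}, a generalized symmetry is identified with its characteristic, a differential function~$S$ satisfying
\[
S_t+\{K,S\}=0,\qquad \{K,S\}:=S_*K-K_*S.
\]
We call it \emph{genuinely generalized} if it is not the characteristic $\eta-\xi u_1-\tau K$ of a Lie symmetry.
Linearizing the last equation gives
\begin{equation}\label{lin}
\mathcal D(S_*):=\D_t(S_*)-[K_*,S_*]=\p_S(K_*),
\end{equation}
where $\D_t$ and~$\p_S$ act on coefficients. The right-hand side is an operator of order at most~$s$.

\begin{lemma}\label{l:red}
A genuinely generalized symmetry has the form $S=\tau(t)K+\hat S$, where the order~$n$ of~$\hat S$ satisfies $n\geqslant2$ and $n\ne r$,
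and $\tau=0$ if $n>r$.
\end{lemma}

\begin{proof}
If $S$ has order~$r$, the coefficient of $\D_x^{2r-1}$ in~\eqref{lin} gives $\D_x(S_{u_r}/A^r)=0$, and we put $\tau=S_{u_r}/A^r$.
Otherwise we put $\tau=0$.
If $n\leqslant1$, the coefficient of~$\D_x^r$ gives $rA^r\D_x\hat S_{u_1}=A^r_x\hat S_{u_1}+(\tau A^r)_t$.
Since $\D_x$ raises the order, $\hat S_{u_1}$ depends only on $(t,x)$, and $S$ is a Lie symmetry.
\end{proof}

Let $\nabla_z=\sum_iz^i\p_{u_i}$ and $R^{(k)}=\nabla_{z_1}\cdots\nabla_{z_k}R$.
This is a symmetric polynomial in $z_1,\dots,z_k$ whose coefficients are differential functions.
For a set~$I$ of indices put $z_I=\sum_{i\in I}z_i$; for instance, $z_{12}=z_1+z_2$.
The relation $\nabla_z\D_x=(\D_x+z)\nabla_z$ and the Leibniz rule give
\begin{equation}\label{leib}
(R_*W)^{(k)}=\sum_{I\subseteq\{1,\dots,k\}}R^{(k-|I|+1)}\big((z_i)_{i\notin I},\D_x+z_I\big)\,W^{(|I|)}\big((z_i)_{i\in I}\big).
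\end{equation}
For a differential polynomial~$\mathsf R$ with constant coefficients, the \emph{symbol}~$\mathsf R_k$ is the value of $\mathsf R^{(k)}$ at $u_0=u_1=\dots=0$.
Every symmetric polynomial in~$k$ variables is the symbol of a unique homogeneous differential polynomial of degree~$k$.
This is the Gelfand--Dickey symbolic representation used in~\cite{MNW,SW}. We write
\[
\Gamma_m=(z_1+\dots+z_k)^m-z_1^m-\dots-z_k^m.
\]

\begin{lemma}\label{l:freeze}
If $H$ is affine in $u_0,\dots,u_s$, then all generalized symmetries are affine in the~$u_i$.

Suppose instead that $H$ is not affine on any open set and that $S$ is as in Lemma~\ref{l:red}.
Then there exist $\lambda\in\mathbb Q$ and differential polynomials $\mathsf K$, $\mathsf S$ with constant coefficients and without constant terms such that
\begin{enumerate}\itemsep=0ex
\item[\rm(a)] $\mathsf K_1=z_1^r$, $\mathsf S_1=z_1^n$, and $\{\mathsf K,\mathsf S\}$ has no terms of degree less than six;
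\item[\rm(b)] each $\mathsf K_k$ is zero or homogeneous of degree $r+(k-1)\lambda$;
\item[\rm(c)] $\mathsf K_2,\dots,\mathsf K_5$ have degree at most~$s$ in each variable and do not all vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\geqslant2$. Apply $\nabla_{z_1}\cdots\nabla_{z_k}$ to $\hat S_t+(\tau K)_t+\{K,\hat S\}=0$ and use~\eqref{leib}.
Degrees below are total degrees in the~$z_i$.
The term of~\eqref{leib} with $I=\varnothing$ is $\p_WR^{(k)}$, so its degree is at most $\deg R^{(k)}$.
Therefore the terms involving $\hat S^{(k)}$ add up to
\begin{equation}\label{top}
-A^r\Gamma_r\hat S^{(k)}+\big(\mbox{terms of degree less than }r+\deg\hat S^{(k)}\big).
\end{equation}
If $H$ is affine and $k=2$, there are no other terms. Taking $\tau=0$, we get $S^{(2)}=0$.

In the second case we restrict to an open set where $\hat S_{u_n}\ne0$, on which $K^{(2)}\ne0$ by assumption. Put
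\[
\lambda=\max_{2\leqslant k\leqslant5}\frac{\deg K^{(k)}-r}{k-1}.
\]
Then $\deg\hat S^{(k)}\leqslant n+(k-1)\lambda$ for $k\leqslant5$, by induction on~$k$.
Indeed, the bounds for smaller~$k$ show that all terms outside~\eqref{top} have degree at most $n+r+(k-1)\lambda$.

Take the homogeneous component of this degree in the identity.
No contribution comes from the $t$-derivatives, from the terms with $I=\varnothing$, or from terms in which $\D_x$ in~\eqref{leib} is actually applied.
Choose a point where, for some $k\in\{2,\dots,5\}$, the component of~$K^{(k)}$ of degree $r+(k-1)\lambda$ is nonzero.
For $k\leqslant5$, let $\mathsf K_k$ and~$\mathsf S_k$ be the values at this point of the components of $K^{(k)}/A^r$ and $\hat S^{(k)}/\hat S_{u_n}$
of degrees $r+(k-1)\lambda$ and $n+(k-1)\lambda$. Set the other symbols to zero.
By~\eqref{leib}, the selected component of the identity says that $\{\mathsf K,\mathsf S\}_k=0$.
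\end{proof}

\section{Equations without genuinely generalized symmetries}\label{s:nogo}

Put $q_{ij}=z_i^2+z_iz_j+z_j^2$, $\Pi=z_{12}z_{13}z_{23}$ and $\omega=e^{2\pi i/3}$.
We need the following theorem of Beukers~\cite{Beu}, in the form used in~\cite{SW}; see also~\cite{MNW}.
\emph{For distinct $n,r\geqslant2$, the greatest common divisor of $\Gamma_r$ and~$\Gamma_n$ in $\mathbb C[z_1,\dots,z_k]$ divides~$\Delta_k$, where $\Delta_k=1$ for $k\geqslant4$ and}
\[
(\Delta_2,\Delta_3)=(z_1z_2,\,1)\ \ \mbox{\emph{if $nr$ is even,}}\qquad
(\Delta_2,\Delta_3)=(z_1z_2z_{12}q_{12}^2,\,\Pi)\ \ \mbox{\emph{if $nr$ is odd.}}
\]
The next proof examines the poles of formal multiwave solutions.
Obstructions at resonances go back to Zakharov and Schulman~\cite{ZS}.
The additivity relations in Steps~3 and~5 are analogues of the bootstrap relations of factorized scattering.

\begin{lemma}\label{l:alg}
Let $\mathsf K$ and~$\mathsf S$ satisfy {\rm(a)--(c)} with distinct $n,r\geqslant2$.
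Then $s\geqslant r-2$, and $s\geqslant r-1$ if $nr$ is even.
\end{lemma}

\begin{proof}
Assume the contrary. Define symmetric rational functions $Y_k(z_1,\dots,z_k)$, $k\leqslant5$, by $Y_1=1$ and
\begin{equation}\label{rec}
-\Gamma_rY_k=\sum\mathsf K_l(z_{I_1},\dots,z_{I_l})\,Y(I_1)\cdots Y(I_l).
\end{equation}
The sum is over the partitions of $\{1,\dots,k\}$ into $l\geqslant2$ blocks, and $Y(I)=Y_{|I|}((z_i)_{i\in I})$.
By~(c), $Y_2,\dots,Y_5$ do not all vanish.

The same functions satisfy~\eqref{rec} with $(n,\mathsf S)$ in place of $(r,\mathsf K)$.
To see this, put $E_i=\epsilon_i\exp(z_ix+z_i^rt+z_i^ny)$, $i=1,\dots,5$, with commuting parameters satisfying $\epsilon_i^2=0$, and let
\[
v=\sum_{I\ne\varnothing}Y(I)\prod_{i\in I}E_i.
\]
Then~\eqref{rec} means that $v_t=\mathsf K[v]$.
By~(a), the difference $w=\mathsf S[v]-v_y$ satisfies $w_t=\mathsf K_*w$ and has no terms linear in the~$E_i$.
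A nonzero coefficient of~$w$ with minimal~$|I|$ would be annihilated by~$\Gamma_r$. Hence $w=0$, as claimed.

We shall use three properties of the~$Y_k$, $k\geqslant2$. The first two follow from~\eqref{rec} by induction, and the third from Beukers' theorem.
\begin{itemize}\itemsep=0ex
\item \emph{Homogeneity.} $Y_k$ is homogeneous of degree $(k-1)\lambda$.
\item \emph{Decay.} Since $\Gamma_r$ has degree $r-1$ in~$z_1$, we have $Y_k=O(z_1^{s-r+1})$ as $z_1\to\infty$.
Thus $Y_k=O(z_1^{-1})$, and $Y_k=O(z_1^{-2})$ if $nr$ is odd.
\item \emph{Poles.} If a polynomial~$M$ clears the denominators on the right of both versions of~\eqref{rec}, then $\Delta_kMY_k$ is a polynomial.
\end{itemize}
In particular, $\Delta_2Y_2$ is a polynomial. The first two recursions read
\begin{equation}\label{rec3}
-\Gamma_rY_2=\mathsf K_2,\qquad -\Gamma_rY_3=\mathsf K_3+\sum_{\rm cyc}\mathsf K_2(z_{12},z_3)Y_2(z_1,z_2).
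\end{equation}
Put $\alpha(z_1)=(z_2Y_2)|_{z_2=0}$ and $\beta(z_1)=(z_{12}Y_2)|_{z_2=-z_1}$. Then~\eqref{rec3} gives
\begin{equation}\label{r1}
(z_3Y_3)|_{z_3=0}=Y_2(z_1,z_2)\big(\alpha(z_1)+\alpha(z_2)\big).
\end{equation}
When $Y_3$ has at most a simple pole along $z_{12}=0$, we denote by $\Phi(a,b)$ the value of $z_{12}Y_3$ at $(a,-a,b)$.

\medskip\noindent$\boldsymbol{Y_2=0.}$
Here $\mathsf K_2=\mathsf S_2=0$, so $Y_4$ is a decaying polynomial and vanishes.
If $Y_3=0$, the same holds for~$Y_5$, which is impossible.
Since $\Delta_3Y_3$ is a polynomial, decay forces $nr$ to be odd and $Y_3=c/\Pi$ with $c\ne0$.
Thus $\Phi(a,b)=c/(b^2-a^2)$, and $Y_5\prod_{i<j}z_{ij}$ is a polynomial.
By~\eqref{rec}, at $z_1=-z_2=a$ we have
\[
z_{12}Y_5=Y_3(z_3,z_4,z_5)\big(\Phi(a,z_3)+\Phi(a,z_4)+\Phi(a,z_5)\big).
\]
So $z_{12}z_{34}Y_5$ equals $\Phi(b,z)\big(2\Phi(a,b)+\Phi(a,z)\big)$ at a generic point $(a,-a,b,-b,z)$.
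This value must be symmetric in~$a$ and~$b$. That gives $\Phi(a,z)+\Phi(b,z)=0$, which is false.

\medskip\noindent{\bf$\boldsymbol{Y_2\ne0}$ and $\boldsymbol{nr}$ is even.}
By decay, $Y_2=c/(z_1z_2)$.
Then $z_1z_2z_3Y_3$ is a polynomial that is homogeneous of degree~$-1$. Hence $Y_3=0$, contrary to~\eqref{r1}.

\medskip\noindent{\bf$\boldsymbol{Y_2\ne0}$ and $\boldsymbol{nr}$ is odd.}
Write $Y_2=h/q_{12}^e$, where $e\geqslant0$ is the order of the pole along $q_{12}=0$.

\smallskip\noindent\emph{Step 1: $\alpha=0$ or $\beta=0$.}
At $(a,-a,b)$ we have $\Gamma_r/z_{12}=r(b^{r-1}-a^{r-1})$. Also $\mathsf K_2(0,b)=-rb^{r-1}\alpha(b)$.
By~\eqref{rec3}, the value of $z_{12}^2Y_3$ at this point is
\[
\alpha(b)\beta(a)\,\frac{b^{r-1}}{b^{r-1}-a^{r-1}}.
\]
The same formula holds with~$n$ in place of~$r$, so $\alpha(b)\beta(a)=0$.
Consequently, the right-hand sides of the recursions for~$Y_3$ have no poles along $z_{ij}=0$, and
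\begin{equation}\label{den}
z_1z_2z_3\,\Pi\,(q_{12}q_{13}q_{23})^e\,Y_3\quad\mbox{is a polynomial.}
\end{equation}
The factor $z_1z_2z_3$ can be omitted if $\alpha=0$.
Moreover, $z_1z_2h$ or $z_{12}h$ is a symmetric homogeneous polynomial. By decay, its degree in~$z_1$ is at most $2e-1$.
Hence $e\geqslant1$ and $h(1,\omega)\ne0$.

\smallskip\noindent\emph{Step 2: $e=1$.}
Since $q_{12}$ divides $\Gamma_r(z_1,z_2)$, on the hyperplane $z_2=\omega z_1$ we have $\Gamma_r(z_1,\dots,z_k)=\Gamma_r(z_{12},z_3,\dots,z_k)$.
Multiply~\eqref{rec} by $q_{12}^e$ and restrict to this hyperplane.
Only the partitions with $1$ and~$2$ in the same block survive. For $k=3$ and then for $k=4$ we obtain
\begin{equation}\label{r2}
q_{12}^eY_k=h(z_1,z_2)\,Y_{k-1}(z_{12},z_3,\dots,z_k)\qquad\mbox{on}\quad z_2=\omega z_1.
\end{equation}
By~\eqref{den}, $z_{13}q_{12}^eY_3$ is regular at $(1,\omega,-1)$.
Hence $(1+z)Y_2(1+\omega,z)$ is regular at $z=-1$.
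As $q_{12}$ vanishes at $(1+\omega,-1)$, this gives $e=1$.
After scaling~$u$, the degree bound from Step~1 leaves five possibilities,
\[
h\in\Big\{\frac1{z_1z_2},\ \frac{z_{12}}{z_1z_2},\ \frac1{z_{12}},\ 1,\ \frac{z_1z_2}{z_{12}}\Big\}.
\]

\noindent\emph{Step 3: the first two values are impossible.}
By~\eqref{den}, $z_3q_{12}Y_3$ is regular at $(1,\omega,0)$.
Evaluating it by~\eqref{r1} and by~\eqref{r2} gives $\alpha(1+\omega)=\alpha(1)+\alpha(\omega)$.
For the first two values, $\alpha(z)=z^{-3}$ and $\alpha(z)=z^{-2}$, and this relation reads $-1=2$ and $\omega^2=-\omega^2$.
For the other three values $\alpha=0$.

\smallskip\noindent\emph{Step 4: computation of~$Y_3$.}
We have $z_{12}^2+z_{12}z_3+z_3^2=q_{12}+z_{13}z_{23}$. By~\eqref{den}, \eqref{r2} and symmetry, the function
\[
R=\Pi Y_3-\sum_{\rm cyc}\frac{z_{12}\,h(z_1,z_2)\,h(z_{12},z_3)}{q_{12}}
\]
has no poles, except possibly a simple one along $z_{123}=0$.

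If $h=1/z_{12}$, the polynomial $z_{123}R$ is homogeneous of degree~$-2$ and vanishes.
Then $\Pi Y_3=z_{123}^{-1}\sum_{\rm cyc}q_{12}^{-1}$ has a pole along $z_{123}=0$, contrary to~\eqref{den}.

Put $\Omega=\sum_{\rm cyc}z_{12}/q_{12}$.
If $h=1$, then $R$ is a polynomial that is homogeneous of degree~$-1$, so $\Pi Y_3=\Omega$.
If $h=z_1z_2/z_{12}$, the subtracted sum is $z_1z_2z_3\Omega/z_{123}$.
On the plane $z_{123}=0$ the three $q_{ij}$ coincide, so $\Omega$ vanishes there.
Hence $R$ is a symmetric linear form, and $R=0$ by decay.
In these two cases we get, respectively,
\begin{equation}\label{phi}
\Phi(a,b)=\frac{2b^3}{b^6-a^6}\qquad\mbox{and}\qquad\Phi(a,b)=-\frac{2a^2b^3}{b^6-a^6}.
\end{equation}

\noindent\emph{Step 5: the last two values are impossible.}
The product $Y_4\prod_{i<j}z_{ij}q_{ij}$ is a polynomial.
Multiply~\eqref{rec} with $k=4$ by~$z_{12}$ and set $z_1=-z_2=a$.
The partitions containing the block $\{1,2\}$ contribute
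\[
\beta(a)\big(\mathsf K_3(0,z_3,z_4)+\mathsf K_2(0,z_{34})Y_2(z_3,z_4)\big).
\]
This is zero. Indeed, $\beta=0$ if $h=1$.
If $h=z_1z_2/z_{12}$, then $Y_2$ and~$Y_3$ vanish at $z_1=0$, and so do $\mathsf K_2$ and~$\mathsf K_3$ by~\eqref{rec3}.
The blocks $\{1,2,3\}$ and $\{1,2,4\}$ therefore give
\[
z_{12}Y_4=Y_2(z_3,z_4)\big(\Phi(a,z_3)+\Phi(a,z_4)\big).
\]
The function $z_{12}q_{34}Y_4$ is regular at $(2,-2,1,\omega)$.
Evaluating it by this formula and by~\eqref{r2}, we get $\Phi(2,1+\omega)=\Phi(2,1)+\Phi(2,\omega)$.
Since $(1+\omega)^3=-1$ and $\omega^3=1$, this contradicts~\eqref{phi}.
\end{proof}

\begin{theorem}\label{t:nogo}
Let $H$ not be affine in $u_0,\dots,u_s$ on any open set, and let $s\leqslant2\lfloor r/2\rfloor-2$.
Then every generalized symmetry of the equation~\eqref{wide} is a Lie point symmetry.
For each $r\geqslant2$, the assertion fails with $s=2\lfloor r/2\rfloor-1$.
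\end{theorem}

\begin{proof}
The first claim follows from Lemmas~\ref{l:red}--\ref{l:alg}.
For odd~$r$, the $r$th order equation of the KdV hierarchy has $s=r-2$.
For even~$r$, that of the Burgers hierarchy has $s=r-1$.
Both have symmetries of arbitrarily high order~\cite[Chapter~5]{Olv}.
\end{proof}

\section{Classification of generalized symmetries}\label{s:main}

For the class~\eqref{new} we have $s=1$, so only $r=2$ and $r=3$ remain.
Write $\equiv$ for equality modulo the image of~$\D_x$, and call $\rho$ \emph{conserved} if $\D_t\rho\equiv0$.
We gauge $A^r=1$, and also $A^2=0$ if $r=3$.

Let $S$ be a genuinely generalized symmetry.
By Lemmas~\ref{l:red}--\ref{l:alg}, its order~$n$ is at least three for $r=2$, and is odd and at least five for $r=3$.
The coefficient of $\D_x^{n+r-1}$ in~\eqref{lin} gives $S_{u_n}=c(t)$, and we may assume $c>0$.
The transformation $\tilde t=\int c^{-r/n}\,\mathrm dt$, $\tilde x=c^{-1/n}x$ preserves the gauge and gives $S_{u_n}=1$.
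The next lemma adapts the canonical conservation laws of~\cite{MSS} to a single time-dependent symmetry.

\begin{lemma}\label{l:can}
Under these normalizations $f$ is conserved, $\D_tf=\D_xJ$.
If $r=3$, then for some functions $\mu_0,\mu_1,\mu_2$ of~$t$ the densities
$\rho=g_u+f_x+\mu_0f$ and $\hat\rho=\D_tJ+\mu_1f+\mu_2\rho$ are also conserved.
\end{lemma}

\begin{proof}
Let $\Lambda=\D_x+l_0+l_1\D_x^{-1}+l_2\D_x^{-2}+\cdots$ be the formal $n$th root of~$S_*$.
Since $\mathcal D$ is a derivation and $\mathcal D(\Lambda^n)=-f_uS\,\D_x+\cdots$ by~\eqref{lin}, we have
\begin{equation}\label{root}
\mathcal D(\Lambda^j)=-\tfrac jn\,f_uS\,\D_x^{j+1-n}+\cdots,\qquad j\geqslant1.
\end{equation}
Expand $K_*=\Lambda^r+\sum_{i<r}e_i\Lambda^i$. Then
$\mathcal D(\Lambda)=\D_t(\Lambda)+\sum_i[\Lambda,e_i]\Lambda^i$, where $[\Lambda,e_i]=\D_x(e_i)+O(\D_x^{-2})$.
Comparison with~\eqref{root} gives $e_i=e_i(t)$ for $i\geqslant1$ and $\D_tl_0=-\D_xe_0$.
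For $r=2$ we have $-f=2l_0+e_1$, and the claim follows.

For $r=3$ we also get $\D_tl_1=-\D_xe_{-1}$.
Comparing coefficients in the expansion of~$K_*$ shows that $3l_0=-e_2$, that $f+3l_1$ depends only on~$t$, and that $3l_2\equiv K_u\equiv g_u+f_x$.
Thus $f$ is conserved and $J\equiv3e_{-1}$.
Let $\res$ denote the coefficient of~$\D_x^{-1}$, and put $\mu_0=-l_0$. Then
\[
\res\Lambda^2\equiv2l_2+2l_0l_1\equiv\tfrac23\rho,\qquad \res\Lambda^3=-e_2\res\Lambda^2-e_1l_1-e_{-1}.
\]
The residue of a commutator is a total derivative~\cite{Dic}.
Hence~\eqref{root} shows that $\rho$ is conserved and that $\D_t\res\Lambda^3\equiv\mathrm{const}\cdot f_uS$.
The density $f_uS=\p_Sf$ is conserved because $\p_S$ commutes with $\D_t$ and~$\D_x$.
So $\D_t\res\Lambda^3$ is conserved, which is the claim on~$\hat\rho$.
\end{proof}

\begin{proposition}\label{p:3}
An equation~\eqref{new} with $r=3$ that has a genuinely generalized symmetry is $G^\sim$-equivalent to
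$u_t+uu_x=u_{xxx}$ or to $u_t\pm u^2u_x=u_{xxx}$.
\end{proposition}

\begin{proof}
Lemma~\ref{l:can} remains applicable after the transformations $\tilde x=x+X(t)$, $\tilde u=U^1(t)u+U^0(t,x)$.
For $R=R(t,x,u)$, integration by parts gives
\begin{equation}\label{dR}
\D_tR\equiv\tfrac12R_{uuu}u_1^3+\tfrac32R_{uux}u_1^2+(R_{uxx}-fR_u)u_1+R_t+gR_u.
\end{equation}
So $R$ is conserved if and only if
\begin{equation}\label{cR}
R_{uuu}=R_{uux}=0,\qquad (R_{uxx}-fR_u)_x=(R_t+gR_u)_u.
\end{equation}
We also need the following fact:
\begin{equation}\label{star}
\mbox{if }\ p(t,x)u_1^2+R(t,x,u)\ \mbox{ is conserved and }\ R_{uuu}=0,\ \mbox{ then }\ p=0.
\end{equation}
Indeed, modulo total derivatives, the time derivative of this density is $3p_xu_2^2$ plus a function of order one. Hence $p_x=0$.
What remains is a cubic polynomial in~$u_1$ with leading coefficient $-pf_u$, and so $p=0$.

By~\eqref{cR} with $R=f$, the derivative $f_{uu}$ depends only on~$t$.

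Let $f_{uu}\ne0$. We may take $f=3\delta u^2+b(t,x)$ with $\delta=\pm1$.
Then~\eqref{cR} gives $(ug)_u=-b_xu$, and the conservation of~$\rho$ gives $g_{uuuu}=0$. Hence $g=-\frac12b_xu$.
Now $J\equiv-3\delta\theta$, where $\theta=3u_1^2+\frac32\delta u^4+bu^2$, and
\[
\D_t\theta\equiv b_tu^2+(6\delta u^3+2bu-6u_2)K\equiv-3b_xu_1^2+\big(b_t+bb_x+\tfrac12b_{xxx}\big)u^2.
\]
Applying~\eqref{star} to~$\hat\rho$ yields $b_x=0$. A shift of~$x$ removes~$b$, and it remains to scale~$u$.

Let $f_{uu}=0$. We may take $f=C(t,x)u$. Then~\eqref{cR} gives
\[
g=-C_xu^2+C^{-1}(C_{xxx}-C_t)u+B(t,x),\qquad J\equiv-\tfrac12C^2u^2+3C_{xx}u.
\]
In~\eqref{dR} for this expression, the cubic terms are $C^3u^2u_1+C^2C_xu^3\equiv0$.
Thus $\hat\rho\equiv-3CC_xu_1^2+R$ with $R_{uuu}=0$, and~\eqref{star} gives $C_x=0$.
We scale~$u$ so that $C=1$. Then $g=B$ and $\hat\rho\equiv(\mu(t)-B)u$ for some~$\mu$, so~\eqref{cR} gives $B_x=0$.
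The transformation $\tilde x=x+X$, $\tilde u=u+X_t$ with $X_{tt}=-B$ removes~$B$.
\end{proof}

\begin{proposition}\label{p:2}
An equation~\eqref{new} with $r=2$ that has a genuinely generalized symmetry is $G^\sim$-equivalent to a forced Burgers equation
\begin{equation}\label{fb}
u_t+uu_x=u_{xx}-2V_x,\qquad V=V(t,x).
\end{equation}
For any~$V$, the generalized symmetries of~\eqref{fb} are exactly
\begin{equation}\label{fbs}
S=-2\D_x\sum_{k=0}^np^k\big(\D_x-\tfrac12u\big)^k1,
\end{equation}
where the operator $\mathcal P=\sum_{k=0}^np^k(t,x)\p_x^k$ satisfies $\mathcal P_t=[\p_x^2+V,\mathcal P]$.
\end{proposition}

\begin{proof}
If $R$ has order $m\geqslant0$, then $\D_tR\equiv-R_{u_mu_m}u_{m+1}^2+R'u_{m+1}+R''$ with $R'$ and~$R''$ of order at most~$m$.
A conserved density is therefore affine in its highest derivative.
In particular, $f_{uu}=0$ by Lemma~\ref{l:can}.
The change $\tilde u=f+2f_{ux}/f_u$ preserves the normalizations and gives $\tilde f=\tilde u$.
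By the same lemma $\tilde u$ is conserved, so $\tilde g$ does not depend on~$\tilde u$. This is~\eqref{fb}.

The same observation reduces any conserved density of~\eqref{fb} to $\mu(t,x)u$.
Since $\D_t(\mu u)\equiv(\mu_t+\mu_{xx})u+\frac12\mu_xu^2$, the factor~$\mu$ is constant.
A symmetry satisfies $\D_tS=\D_x(\D_xS-uS)$, and hence $S=\mu u+\D_xW$.

Substitute $u=-2v_x/v$, where $v_t=v_{xx}+Vv$ and $v>0$.
Then $S=-2\D_x\Theta$ with $\Theta=\mu\ln v-\frac12W$, and $\D_t\Theta-\D_x^2\Theta+u\D_x\Theta$ depends only on~$t$.
We make this expression zero by adding a function of~$t$ to~$W$.
Then $v\Theta$ is a symmetry of the linear equation for~$v$.
By Lemma~\ref{l:freeze}, $v\Theta=\mathcal Pv+\zeta(t,x)$ for a linear differential operator~$\mathcal P$.
Applying $\sum_iv_i\p_{v_i}-1$ gives $\mu v=-\zeta$, so $\mu=\zeta=0$.

Thus $S=-2\D_x(\mathcal Pv/v)$, which is~\eqref{fbs}.
The symmetry condition for $\mathcal Pv$ is the stated equation for~$\mathcal P$.
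Reversing these steps proves the converse.
\end{proof}

We can now state the main result.

\begin{theorem}\label{t:main}
For every $r\geqslant2$, all generalized symmetries of an equation~\eqref{new} are Lie symmetries, and are thus given by Table~\ref{tab},
unless the equation is $G^\sim$-equivalent to one of the following:
\begin{enumerate}\itemsep=0ex
\item[\rm(i)] the KdV equation $u_t+uu_x=u_{xxx}$;
\item[\rm(ii)] a modified KdV equation $u_t\pm u^2u_x=u_{xxx}$;
\item[\rm(iii)] an equation~\eqref{fb} with $V=\frac2np^{n-2}$, where $n\geqslant2$ and the operator
$\mathcal P=\p_x^n+p^{n-2}\p_x^{n-2}+\dots+p^0$ satisfies $\mathcal P_t=[\p_x^2+\frac2np^{n-2},\mathcal P]$.
\end{enumerate}
Each of these equations has symmetries of arbitrarily high order.
In cases {\rm(i)} and~{\rm(ii)} the symmetry algebra is spanned by the Lie symmetries and the flows of the corresponding hierarchy.
In case~{\rm(iii)} it is described by Proposition~\ref{p:2}.
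\end{theorem}

\begin{proof}
For $r\geqslant4$ use Theorem~\ref{t:nogo}, and for $r=3$ use Proposition~\ref{p:3}.

For $r=2$, Proposition~\ref{p:2} gives an operator~$\mathcal P$ with $p^n=S_{u_n}=1$.
The coefficient of~$\p_x^n$ in its equation gives $p^{n-1}=n\mu(t)$.
The change $\tilde v=e^{\mu x}v$, $\tilde x=x-2\int\mu\,\mathrm dt$, for which $\tilde u=u-2\mu$, preserves the form of both equations and removes~$p^{n-1}$.
The next coefficient gives $2p^{n-2}_x=nV_x$. Adding a function of~$t$ to~$V$ yields~(iii).
Conversely, the powers of~$\mathcal P$ give symmetries of arbitrarily high order.

The equations (i) and~(ii) have symmetries $u_n+\cdots$ of all odd orders~\cite[Chapter~5]{Olv}.
Let $S$ be any genuinely generalized symmetry of one of them, with $S_{u_n}=c(t)$.
The normalization of~$S$ and the proof of Proposition~\ref{p:3} give a transformation with $X=|c|^{-1/n}x+X^0(t)$ and $U^1=U^1(t)$ onto an equation of the same kind.
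For~(i), the transformation rules for~$A^3$ and for the coefficient of~$u$ in~$g$ give $T_t=X_x^{\,3}$ and $T_{tt}/T_t=2X_{tx}/X_x$.
For~(ii), the rule $T_t\tilde f=X_xf+X_t$ gives $X_t=0$.
In both cases $c$ is constant. We subtract $c$ times the flow of order~$n$ and conclude by induction.
\end{proof}

\begin{corollary}
In the class~\eqref{old}, the maximal Lie invariance algebras found in~\cite{OBP} are the entire algebras of generalized symmetries,
except for the equations equivalent to {\rm(i)} or~{\rm(iii)}.
\end{corollary}

\begin{corollary}
The algebra of generalized symmetries of an equation~\eqref{new} is either infinite-dimensional or of dimension at most four.
Its dimension is four if and only if $r\geqslant4$ and the equation is equivalent to $u_t+uu_x=u_r$.
\end{corollary}

\begin{remark}
The Lax equation in~(iii) is the second flow of the $n$th Gelfand--Dickey hierarchy~\cite{Dic}.
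It reads $V_t=0$ for $n=2$ and is the Boussinesq system for $n=3$.
Some of these extensions cannot be detected by group classification.
Take $w=1+2e^t\cosh x$, $V=2(\ln w)_{xx}$ and the Darboux operator $\mathcal T=\p_x-w_x/w$.
Then $(\p_t-\p_x^2-V)\mathcal T=\mathcal T(\p_t-\p_x^2)$, and $\p_x^3-\p_x=\mathcal R\mathcal T$ for a differential operator~$\mathcal R$.
Hence $\mathcal P=\mathcal T\mathcal R$ gives a third-order symmetry of~\eqref{fb}.
On the other hand, with $B=-2V_x$ the system~\eqref{det} reduces to
\[
\tau B_t+\big(\tfrac12\tau_tx+\chi\big)B_x+\tfrac32\tau_tB=\tfrac12\tau_{ttt}x+\chi_{tt}.
\]
By analyticity this holds for all~$x$, and $B=\pm4e^{-t-|x|}+O(e^{-2|x|})$ as $x\to\pm\infty$.
It follows that $\tau_t=0$ and $\tau\pm\chi=0$.
This equation has infinitely many generalized symmetries and no nonzero Lie symmetry.
\end{remark}

\section{Conclusion}

Theorems~\ref{t:lie} and~\ref{t:main} classify the local symmetries of the equations~\eqref{new}
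with no restriction on the order of the equation or of the symmetry.
The list of Lie symmetry extensions stays short because the wider class has a wider equivalence group.
The exceptional family~(iii) is parameterized by solutions of Gelfand--Dickey equations and is not given by explicit formulas.

For the class~\eqref{wide}, Theorem~\ref{t:nogo} determines the lowest order of a nonlinearity that is compatible with a non-Lie symmetry.
Below this order, any group classification of a subclass of nonlinear equations is also a classification of their generalized symmetries.
We have not classified the Lie symmetries of the whole class~\eqref{wide}, nor all its equations with higher symmetries at the threshold.

\end{document}
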